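\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thmA}{Theorem~\ref{thm:A}}
\newtheorem*{thmB}{Theorem~\ref{thm:B}}
\newtheorem*{thmC}{Theorem~\ref{thm:C}}
\newtheorem*{thmD}{Theorem~\ref{thm:D}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\title{On self-embeddings of hyperbolic graphs of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

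\begin{document}
\maketitle

\begin{abstract}
We consider one-ended hyperbolic groups whose JSJ decompositions have virtually free vertex groups and no hanging Fuchsian vertex. We prove that the boundary of such a group is not homeomorphic to a proper subset of itself, and that every coarse self-embedding of the group is a quasi-isometry. The first statement also holds for decomposition spaces of rigid line patterns and for a class of Kleinian circle packings.
\end{abstract}

\section{Introduction}

Sela proved in \cite{Sela} that a torsion-free one-ended hyperbolic group is co-Hopf: it is not isomorphic to a proper subgroup of itself. Geometric versions of this property were studied by Merenkov \cite{Mer} and by Kapovich and Lukyanenko \cite{KL}. The latter showed that every quasi-isometric self-embedding of a non-uniform rank one lattice, other than a virtually free one, is a quasi-isometry. They raised the problem of deciding this property, and its analogue for coarse embeddings, for other natural classes of groups.

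For one-ended hyperbolic groups the answer can go either way. It is positive when the boundary is a sphere \cite{KL}. Stark and Woodhouse \cite{SW} found negative examples by gluing three or more surfaces along a curve. Their construction depends on the hanging Fuchsian vertices of the JSJ decomposition. They conjectured that, without such vertices, no subgroup of finite index is isomorphic to a subgroup of infinite index. The geometric form of their problem is the following.

\begin{quote}
\emph{If a one-ended hyperbolic group has no hanging Fuchsian vertex, is every quasi-isometric, or even coarse, self-embedding a quasi-isometry?}
\end{quote}

We answer this question for graphs of virtually free groups. Their boundaries are one-dimensional and have a dense set of local cut points, so the duality arguments behind the positive examples in \cite{KL,SW} do not apply. The rigidity turns out to be purely topological.

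Following \cite{KL}, a compact space is \emph{topologically co-Hopf} if every continuous injective self-map is onto. A map between finitely generated groups is a \emph{coarse embedding} if it is Lipschitz and if the distance between images tends to infinity uniformly with the distance between the points. A group is \emph{coarsely}, respectively \emph{quasi-isometrically}, \emph{co-Hopf} if every coarse, respectively quasi-isometric, self-embedding has coarsely dense image. A hyperbolic group with topologically co-Hopf boundary is quasi-isometrically co-Hopf \cite{KL}. JSJ decompositions are those of Bowditch \cite{Bow}, recalled in Section~\ref{sec:jsj}; when we speak of them, the group is one-ended, hyperbolic, and not virtually a surface group.

We prove the following theorems.

\begin{mainthm}\label{thm:A}
Suppose that the JSJ decomposition of $G$ has no hanging Fuchsian vertex, and that each rigid vertex group is virtually free or virtually a closed surface group. Then $\partial G$ is topologically co-Hopf. In particular, $G$ is quasi-isometrically co-Hopf.
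\end{mainthm}

\begin{mainthm}\label{thm:B}
Suppose that the JSJ decomposition of $G$ has no hanging Fuchsian vertex, and that each rigid vertex group is virtually free. Then $G$ is coarsely co-Hopf. If $H$ is finitely generated and each of $G$ and $H$ coarsely embeds in the other, then $H$ is abstractly commensurable to $G$.
\end{mainthm}

The last assertion uses, and strengthens, the quasi-isometric rigidity theorem of Shepherd and Woodhouse \cite{ShW} for these groups. The double of a free group along a generic word satisfies the hypotheses, cf.\ \cite{CMan}.

\begin{remark}
By the examples of \cite{SW}, the hypothesis on hanging Fuchsian vertices cannot be dropped. Theorem~\ref{thm:A} also needs some hypothesis on the rigid vertex groups, since the Sierpi\'nski carpet and the Menger curve are not topologically co-Hopf. We do not answer the question above for arbitrary rigid vertex groups.
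\end{remark}

The same argument applies to relative boundaries. If $V$ is virtually free and hyperbolic relative to two-ended subgroups, its Bowditch boundary is the decomposition space studied by Otal \cite{Otal} and by Cashen and Macura \cite{CM}.

\begin{mainthm}\label{thm:C}
Let $V$ be a non-elementary virtually free group, hyperbolic relative to a collection $\PP$ of two-ended subgroups. If $\partial(V,\PP)$ is connected and has no cut point and no cut pair, then it is topologically co-Hopf.
\end{mainthm}

For planar boundaries we combine this with the structure theorems of Ha\"issinsky, Paoluzzi and Walsh \cite{HPW}. The terminology is recalled in Section~\ref{sec:rel}.

\begin{mainthm}\label{thm:D}
Let $S=\partial(G,\PP)$ be a topological Schottky set, with all groups in $\PP$ two-ended. If the incidence graph of $S$ has finitely many components, then $S$ is topologically co-Hopf. If moreover $G$ is a geometrically finite Kleinian group with limit set $S$ and the complementary discs are round, then every continuous injection $S\to S$ is the restriction of a conformal or anticonformal automorphism of the sphere.
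\end{mainthm}

For homeomorphisms, the last conclusion is a special case of a theorem of Ha\"issinsky and Luo \cite{HL}, which we use. What we add is that surjectivity is automatic.

The closest earlier work is \cite{CM}, where homeomorphisms of a decomposition space are controlled through their action on finite cut sets. An embedding does not act on cut sets. It only pulls them back, and they may lose points or disappear. We therefore filter cuts by their size, as Dicks and Dunwoody do for graphs \cite{DD}, and argue downwards from the most highly connected subsets.

Section~\ref{sec:cuts} contains the finiteness properties of cuts. In Section~\ref{sec:adm} we show that a self-map of the Cantor set which pulls cuts back to cuts of no greater size is onto; this is the main step. Section~\ref{sec:circle} treats the circle. Theorem~\ref{thm:A} is proved in Section~\ref{sec:jsj}, Theorem~\ref{thm:B} in Section~\ref{sec:coarse}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:rel}.

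\section{Line patterns and efficient cuts}\label{sec:cuts}

Let $V$ be a non-elementary hyperbolic group and let $C=\partial V$, with a visual metric $d$. The action of $V$ on $C$ is a convergence action, cocompact on distinct triples. Every $z\in C$ is conical: there are $g_n\in V$ and $a\neq b$ such that
\begin{equation}\label{eq:conical}
g_nz\to a,\qquad g_n\to b \text{ on } C\setminus\{z\},\qquad g_n^{-1}\to z \text{ on } C\setminus\{b\},
\end{equation}
the last two limits being uniform on compact sets. A family of sets is \emph{null} if, for each $\varepsilon>0$, only finitely many members have diameter at least $\varepsilon$.

\begin{definition}\label{def:rigid}
A \emph{line pattern} $\LL$ is a finite union of $V$-orbits of fixed point pairs of infinite order elements. Its members are \emph{lines}, and the two points of a line are its \emph{ends}. A line \emph{joins} two disjoint sets if it has an end in each. The pattern is \emph{rigid} if, for all $s,s'\in C$, possibly equal, and every partition of $C\setminus\{s,s'\}$ into two non-empty open sets, some line joins these sets.
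\end{definition}

Distinct lines are disjoint, and $\LL$ is null \cite{GMRS}.

In this section and the next, $V$ is virtually free and $\LL$ is rigid. We identify the Cantor set $C$ with the boundary of a locally finite tree $T$, with all degrees at least $3$, on which $V$ acts properly and cocompactly. For an oriented edge $e$, let $C_e\subset C$ be the set of points beyond $e$. For a segment $\tau\subset T$, let $C(\tau)\subset C$ be the set of points whose projection to $\tau$ is an interior vertex. These sets are clopen.

For a clopen set $A$, let $\delta A$ be the set of lines joining $A$ to $C\setminus A$. It is finite because $\LL$ is null, and $w(A)=|\delta A|$ is the \emph{weight} of $A$. A \emph{cut} is a clopen set other than $\emptyset$ and $C$. It \emph{splits} a set $K$ if both it and its complement meet $K$.

\begin{lemma}\label{lem:three}
Every cut has weight at least $3$. A clopen set $A$ is determined by $\delta A$ up to complementation.
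\end{lemma}

\begin{proof}
If $w(A)\le2$, choose $\{s,s'\}$ containing an end of each line of $\delta A$. The partition of $C\setminus\{s,s'\}$ induced by $A$ contradicts rigidity. If $\delta A=\delta B$, then the symmetric difference of $A$ and $B$ has weight $0$, so it is not a cut.
\end{proof}

\begin{lemma}\label{lem:annulus}
For every $m\ge1$ there is $M>m$ with the following property. Let $\tau$ be a segment of length $2M$ and $\tau'$ its concentric subsegment of length $2m$. If $C(\tau)$ is partitioned into two open sets joined by no line, then one of them contains $C(\tau')$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $C(\tau_n)=U_n\sqcup U_n'$ with lengths tending to infinity. After translating and passing to a subsequence, they have the same subsegment $\tau'$, and $\tau_n$ converges to a geodesic with endpoints $s,s'$.

Let $e$ be an edge leaving this geodesic. For large $n$ we have $C_e\subset C(\tau_n)$ and $\delta(U_n\cap C_e)\subset\delta C_e$. By Lemma~\ref{lem:three}, the sets $U_n\cap C_e$ take finitely many values. Along a diagonal subsequence they are eventually constant for every $e$. In the limit we obtain a partition of $C\setminus\{s,s'\}$ into two open sets joined by no line. Both meet $C(\tau')$, which contradicts rigidity.
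\end{proof}

For $p\ne q$ in $C$, let $\kappa(p,q)$ be the least weight of a cut splitting $\{p,q\}$, and put $\kappa(p,p)=\infty$. The sets $C_e$ form finitely many orbits, so $\kappa$ is bounded on distinct pairs by some $W$. A cut of weight $\kappa(p,q)$ that splits $\{p,q\}$ is \emph{efficient for $p,q$}. A cut is \emph{efficient} if it is efficient for some pair.

\begin{proposition}\label{prop:finite}
There are finitely many $V$-orbits of efficient cuts. For each $\varepsilon>0$, only finitely many efficient cuts $A$ satisfy both $\diam A\ge\varepsilon$ and $\diam(C\setminus A)\ge\varepsilon$.
\end{proposition}

\begin{proof}
Regard lines as geodesics in $T$. Finitely many pass through each edge, and they have distinct ends. So there is $m$ such that no two share a segment of length $2m$. Let $M$ be given by Lemma~\ref{lem:annulus}.

Let $A$ be efficient. Let $T_A$ be a minimal finite subtree such that $A$ is a union of sets $C_e$ with $e$ leaving $T_A$. By minimality, $A$ splits $C_e$ for every oriented edge $e$ of $T_A$. We claim that $T_A$ contains no segment of length $2M(2W+1)$.

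Divide such a segment into $2W+1$ segments $\tau$ of length $2M$. The sets $C(\tau)$ are disjoint, so one of them contains no end of a line of $\delta A$. By Lemma~\ref{lem:annulus}, after replacing $A$ by its complement if necessary, $C(\tau')\subset A$. Then $C\setminus A=B_1\sqcup B_2$, where $B_1$ and $B_2$ lie beyond the two extreme edges of $\tau'$. Both are non-empty, and at most one line joins them. Thus
\[
w(A)\ge w(B_1)+w(B_2)-2>\max\{w(B_1),w(B_2)\}
\]
by Lemma~\ref{lem:three}. But a pair split by $A$ is split by $B_1$ or by $B_2$, which contradicts efficiency. This proves the claim, and hence the first assertion.

For the second, fix $A$ and a sequence of distinct elements $g_n$. By the convergence property, $g_nA$ or its complement shrinks to a point along a subsequence.
\end{proof}

For each $k$, the condition $\kappa(p,q)\ge k$ defines a $V$-invariant equivalence relation. We call its classes \emph{$k$-classes}. They are closed, and no cut of weight less than $k$ splits one. Two distinct $k$-classes lie on opposite sides of an efficient cut, so the $k$-classes form a null family by Proposition~\ref{prop:finite}. A class is \emph{non-degenerate} if it has at least two points. The non-degenerate $(k+1)$-classes inside a $k$-class $K$ are the \emph{clusters} of $K$.

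\begin{lemma}\label{lem:classes}
Let $K$ be a non-degenerate $k$-class and let $z\in K$.
\begin{enumerate}
\item There are arbitrarily small cuts containing $z$ that are efficient for a pair in $K$.
\item If $z$ lies in no cluster, these cuts can be chosen of weight $k$.
\item If $K$ has a cluster, then the union of the clusters is dense in $K$.
\item Either $K$ has two points or it is perfect.
\item A line with one end in $K$ is contained in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g_n,a,b$ as in \eqref{eq:conical}. The diameters of the classes $g_nK$ are bounded below. So we may assume that these are all the same class $K_1$, which contains $a$ and $b$.

If $A\ni a$ is efficient for $a,b$, then the cuts $g_n^{-1}A$ prove (1). They also prove (2) if $\kappa(a,b)=k$. Suppose instead that $a,b$ lie in a cluster $K'$ of $K_1$, and that $z$ lies in no cluster. Then $g_nz\notin K'$, so some efficient cut $A_n$ of weight $k$ contains $g_nz$ and misses $K'$. No cut occurs infinitely often among the $A_n$, because $g_nz\to a\notin A_n$. By Proposition~\ref{prop:finite}, $A_n$ shrinks to $a$. The cuts $g_n^{-1}A_n$ now prove (2).

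If $K$ has a cluster, choose $y\ne b$ in a cluster of $K_1$; then $g_n^{-1}y\to z$, which gives (3). If $K$ has three points, choose $y\in K_1\setminus\{a,b\}$; then $g_n^{-1}y\to z$ and $g_n^{-1}y\neq z$ for large $n$, which gives (4).

Finally, let $\gamma$ be an infinite order element fixing $z$. It preserves $K$, so $K$ contains the closure of the $\gamma$-orbit of a point other than $z$. Hence $K$ contains the second fixed point of $\gamma$.
\end{proof}

\section{Admissible maps of the Cantor set}\label{sec:adm}

\begin{definition}\label{def:adm}
A continuous map $h:C\to C$ is \emph{admissible} if
\begin{itemize}
\item[(a)] whenever $h(p)=h(q)$ and $p\ne q$, the pair $\{p,q\}$ is a line;
\item[(b)] $w(h^{-1}A)\le w(A)$ for every cut $A$, and in case of equality $h$ maps the lines of $\delta(h^{-1}A)$ onto those of $\delta A$.
\end{itemize}
\end{definition}

By (b), $\kappa(hp,hq)\ge\kappa(p,q)$, so $h$ maps each $k$-class into a $k$-class. By (b) and Lemma~\ref{lem:three},
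\begin{equation}\label{eq:inj}
A\mapsto h^{-1}A \text{ is injective on the set of cuts with } w(h^{-1}A)=w(A).
\end{equation}

\begin{theorem}\label{thm:cantor}
Let $\HH$ be a semigroup of admissible maps that contains the action of $V$. Then every $h\in\HH$ is a homeomorphism of $C$ and preserves $\kappa$.
\end{theorem}

\noindent{\bf Scheme of the proof.---}
We prove the following statement by descending induction on $k$.
\begin{itemize}
\item[$(*_k)$] If $K$ is a non-degenerate $k$-class, $h\in\HH$ and $h(K)\subset K$, then $h|_K$ is a bijection of $K$ that preserves $\kappa$.
\end{itemize}
It is vacuous for $k>W$, and $(*_1)$ is the theorem. By (a) and Lemma~\ref{lem:classes}(5), its conclusion implies that $h^{-1}(K)=K$.

Step 1 deals with classes of two points. In Step 2 we modify $h$ so that it fixes a cut. This cut serves as a base point, from which we define a depth that $h$ cannot increase. Step 3 concludes when $K$ has no clusters. Otherwise we show in Step 4 that every cluster is periodic, and conclude in Step 5.

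\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Assume $(*_{k+1})$ and let $K,h$ be as in $(*_k)$. We may assume that $K$ is not a $(k+1)$-class. Then the set $\MM$ of cuts of weight $k$ that split $K$ is non-empty, and $k\geq3$. All cuts in $\MM$ are efficient. If $A\in\MM$ and $h^{-1}A$ splits $K$, then $h^{-1}A\in\MM$ by (b).

\medskip
\noindent{\bf Step 1. Classes of two points.---}
Let $K=\{p,q\}$. We only have to exclude $h(p)=h(q)$, say with common value $p$. In that case $\{p,q\}$ is a line, and it equals $h^{-1}(p)$. By Lemma~\ref{lem:classes}(1) there are arbitrarily small $A\in\MM$ containing $p$. For small $A$ we have $h^{-1}A=B_1\sqcup B_2$, where $B_1$ and $B_2$ are small cuts around $p$ and $q$, joined by no other line. Both split $K$, so $w(h^{-1}A)\ge2k-2>k$. This contradicts (b).

From now on $K$ is perfect, by Lemma~\ref{lem:classes}(4).

\medskip
\noindent{\bf Step 2. An invariant cut.---}
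The group $\Stab(K)$ has finitely many orbits in $\MM$. Indeed, there are finitely many $V$-orbits of efficient cuts, and a given cut splits only finitely many $k$-classes.

No $h^n(K)$ lies in a single $(k+1)$-class $K'$. Such a class would be a cluster by (a), with $h^n(K')\subset K'$. Then $(*_{k+1})$ would give $K\subset h^{-n}(K')=K'$.

So for every $n$ some $A\in\MM$ splits $h^n(K)$. The cuts $A,h^{-1}A,\dots,h^{-n}A$ all split $K$, hence belong to $\MM$. For large $n$, two of them are in the same orbit. Thus $h^{-j}A_0=gA_0$ for some $A_0\in\MM$, $j\ge1$ and $g\in\Stab(K)$.

If $h^jg$ is a bijection of $K$ that preserves $\kappa$, then so is $h$, since $h$ does not decrease $\kappa$. We may therefore replace $h$ by $h^jg$ and assume that
\[
h^{-1}A_0=A_0 .
\]

Put $K^+=K\cap A_0$ and $K^-=K\setminus A_0$. These sets are compact, infinite, and mapped into themselves by $h$. For non-empty $Q\subset K^+$, define the \emph{depth}
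\[
N(Q)=\#\{A\in\MM:\ Q\subset A,\ A\cap K^-=\emptyset\}.
\]
It has the following properties.
\begin{itemize}
\item[(N1)] $N(hQ)\le N(Q)$. Indeed, the preimage of a cut counted by $N(hQ)$ is counted by $N(Q)$, and \eqref{eq:inj} applies.
\item[(N2)] For each $\varepsilon>0$, $N$ is bounded on sets of diameter at least $\varepsilon$. This follows from Proposition~\ref{prop:finite}.
\item[(N3)] If sets $Q_n$ of bounded depth shrink to a point $z$, then $z$ lies in a cluster. This follows from Lemma~\ref{lem:classes}(2), as cuts are open.
\end{itemize}
The same holds with $K^+$ and $K^-$ exchanged.

\medskip
\noindent{\bf Step 3. The case without clusters.---}
Here $\kappa=k$ on distinct pairs of $K$, so we need only prove bijectivity. By (N1)--(N3) and compactness, for every $\varepsilon>0$ there is $\eta>0$ such that
\[
p,q\in K^+,\ d(p,q)\ge\varepsilon\quad\Longrightarrow\quad d(h^np,h^nq)\ge\eta\ \text{ for all }n\geq0 .
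\]
In particular $h$ is injective on $K^+$. We finish with the classical argument for non-contracting maps \cite{FH}. If $y\in K^+\setminus h(K^+)$, take $\varepsilon=d(y,h(K^+))$. Then the points $h^ny$ are pairwise $\eta$-separated, which contradicts compactness. The same applies to $K^-$.

\medskip
\noindent{\bf Step 4. Every cluster is periodic.---}
We show that each cluster $K_0\subset K^+$ is mapped into itself by some power of $h$. The proof is by induction on $N(K_0)$, which is finite by (N2).

Let $K_n$ be the $(k+1)$-class containing $h^n(K_0)$. Cuts in $\MM$ do not split it, so
\[
N(K_n)=N(h^nK_0)\le N(K_0).
\]
By (N3), applied to a constant sequence, $K_n$ is not a point. So it is a cluster.

Suppose first that the $K_n$ are not pairwise distinct. Then the sequence is eventually periodic, and $h^r(K_r)\subset K_r$ for some $r\ge1$. By $(*_{k+1})$ we have $K_0\subset h^{-r}(K_r)=K_r$. Thus $K_0=K_r$, as required.

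Suppose now that they are pairwise distinct. We derive a contradiction. A subsequence shrinks to a point $z$, which lies in a cluster $K_*\subset K^+$ by (N3). Let $n$ be large and in this subsequence, so that $K_n\ne K_*$. Each of the finitely many cuts counted by $N(K_*)$ contains $K_n$. There is also a cut $A_n\in\MM$ that contains $K_n$ and misses $K_*$. Since $z\notin A_n$, no cut occurs infinitely often among the $A_n$. So $A_n$ shrinks to $z$ by Proposition~\ref{prop:finite}, and eventually misses $K^-$. Hence
\[
N(K_*)<N(K_n)\le N(K_0).
\]
By induction, some power $u=h^r$ maps $K_*$ into itself. By $(*_{k+1})$, it is a bijection of $K_*$ that preserves $\kappa$.

Let $\EE$ be the set of cuts that miss $K^-$ and are efficient for a pair in $K_*$. If $A\in\EE$ is efficient for $up,uq$, with $p,q\in K_*$, then
\[
\kappa(p,q)\le w(u^{-1}A)\le w(A)=\kappa(up,uq)=\kappa(p,q).
\]
So $A\mapsto u^{-1}A$ maps $\EE$ into itself, injectively by \eqref{eq:inj}. Writing $e(y)$ for the number of cuts of $\EE$ containing $y$, we obtain $e(uy)\le e(y)$.

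Choose $i$ with $K_i\ne K_*$ such that infinitely many indices of our subsequence are congruent to $i$ modulo $r$, and take $y\in K_i$. Then $u^my$ accumulates at $z$. A cut counted by $e(y)$ contains $y$ and a point of $K_*$, and it misses $K^-$. So $e(y)<\infty$ by Proposition~\ref{prop:finite}. On the other hand $e(z)=\infty$ by Lemma~\ref{lem:classes}(1), so $e(u^my)$ is unbounded. This is the contradiction.

By symmetry, the clusters in $K^-$ are periodic too.

\medskip
\noindent{\bf Step 5. The case with clusters.---}
By Step 4 and $(*_{k+1})$, each cluster is mapped onto itself by a power of $h$ that preserves $\kappa$ on it. So the compact set $h(K)$ contains every cluster, and $h(K)=K$ by Lemma~\ref{lem:classes}(3). Since $h$ does not decrease $\kappa$, it preserves $\kappa$ on each cluster.

It remains to consider $p,q\in K$ with $\kappa(p,q)=k$. Suppose that $hp$ and $hq$ lie in the same $(k+1)$-class $K'$. Then $p,q$ are on the same side of $A_0$, and $K'$ is a cluster by (N1)--(N3). Choose $r\geq1$ with $h^r(K')=K'$. The cluster $K''$ containing $h^{r-1}(K')$ is invariant under $h^r$ and contains $h^rp$ and $h^rq$. Hence $p,q\in h^{-r}(K'')=K''$, a contradiction.

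So $h$ preserves $\kappa$ on $K$, and in particular it is injective there. This proves $(*_k)$.
\end{proof}

\begin{corollary}\label{cor:lines}
Let $h\in\HH$ and suppose that $h(\LL)\subset\LL$. Then $h(\LL)=\LL$, and there are $j\ge1$ and $g\in V$ such that every line is periodic under $gh^j$.
\end{corollary}

\begin{proof}
Each line belongs to $\delta A$ for a cut $A$ that is efficient for its ends. By Theorem~\ref{thm:cantor} we have $w(h^{-1}A)=w(A)$, so by (b) that line is the image of a line. Thus $h$ permutes $\LL$, and hence permutes the efficient cuts. By Proposition~\ref{prop:finite}, some $u=gh^j$ fixes an efficient cut $A$.

The lines in the finite set $\delta A$ are periodic. Any other line $x$ lies on one side of the cut, say in $A$. The number of efficient cuts $B$ with $u^nx\subset B\subset A$ is finite and independent of $n$. By Lemma~\ref{lem:classes}(1) for $K=C$, no subsequence of $u^nx$ shrinks to a point. So the orbit of $x$ is finite.
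\end{proof}

\section{Line patterns on the circle}\label{sec:circle}

The analogue of Corollary~\ref{cor:lines} for surface groups is simpler.

\begin{proposition}\label{prop:circle}
Let $V$ be virtually a closed hyperbolic surface group, and let $\LL$ be a rigid line pattern. Let $h$ be a homeomorphism of the circle $C=\partial V$ with $h(\LL)\subset\LL$. Then $gh^j$ has finite order for some $j\ge1$ and $g\in V$. In particular $h(\LL)=\LL$.
\end{proposition}

\begin{proof}
Two disjoint pairs of points \emph{cross} if they are linked on the circle. Rigidity says that every pair is crossed by a line. There are finitely many orbits of crossing pairs of lines $(x,y)$. Indeed, if the ends of $x$ and one end of $y$ are moved into a fixed compact set of triples, then both lines have diameter bounded below.

Since $h$ maps crossing pairs to crossing pairs, some $gh^j$ fixes one. A power $u$ of this map fixes the four ends, and preserves each of the four closed arcs between them. Let $I$ be one of these arcs and $I'$ the opposite one.

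For $Q\subset I$, let $N(Q)$ be the number of lines separating $Q$ from $I'$. This is finite when $Q$ has at least two points, because $\LL$ is null. Since $u$ is injective on $\LL$, we have $N(u^{-1}Q)\le N(Q)$. Also $N(Q)\to\infty$ when $Q$ shrinks to a point $z$: in the notation of \eqref{eq:conical}, apply $g_n^{-1}$ to a line crossing $\{a,b\}$.

If $u$ were not the identity on $I$, the backward orbits of two distinct points would converge to the same fixed point. This is incompatible with the three properties of $N$. Hence $u$ is the identity.
\end{proof}

\section{Groups with no hanging Fuchsian vertex}\label{sec:jsj}

Let $G$ be a one-ended hyperbolic group. Its boundary $Z$ is a locally connected continuum without cut points \cite{BM,Swarup}. If $G$ is not virtually a surface group, it acts with finite quotient on its JSJ tree, whose vertices are two-ended, hanging Fuchsian or rigid \cite[Theorem 5.28]{Bow}.

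Assume that there are no hanging Fuchsian vertices. The tree is then bipartite, and has the following description \cite[Sections 3 and 5]{Bow}; see also \cite{PS}. We write $G_v$ for the stabilizer of a rigid vertex $v$ and $\Lambda_v$ for its limit set.

\begin{itemize}
\item[(J1)] The two-ended vertices correspond, through their limit sets, to the cut pairs of $Z$. These pairs are disjoint. The finitely many components of the complement of a cut pair $x$ correspond to the rigid vertices $v$ adjacent to $x$, the component for $v$ being the one that contains $\Lambda_v\setminus x$. A rigid vertex $v$ is adjacent to $x$ exactly when $x\subset\Lambda_v$.
\item[(J2)] Each $G_v$ is non-elementary and quasiconvex. No cut pair separates two points of $\Lambda_v$. Conversely, any set with this property and with at least two points lies in some $\Lambda_v$. Two distinct sets $\Lambda_v$ share at most two points, and the union of all of them is dense.
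\item[(J3)] The cut pairs contained in $\Lambda_v=\partial G_v$ form a line pattern $\LL_v$. For $x\in\LL_v$, let the \emph{branch} $B_x$ be the union of $x$ and the components of $Z\setminus x$ that miss $\Lambda_v$. The branches are disjoint continua, form a null family, satisfy $B_x\cap\Lambda_v=x$, and cover $Z\setminus\Lambda_v$.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Each pattern $\LL_v$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_v\setminus\{s,s'\}=U_1\sqcup U_2$, with $U_1,U_2$ non-empty, open and joined by no line. Add to $U_i$ the sets $B_x\setminus\{s,s'\}$ for all lines $x$ that meet $U_i$. If $\{s,s'\}$ is a line, add the rest of its branch to $U_1$. As the branches form a null family, this is a partition of $Z\setminus\{s,s'\}$ into two relatively closed sets. So $\{s,s'\}$ separates $U_1$ from $U_2$. This contradicts (J2) if $s\ne s'$, and the absence of cut points if $s=s'$.
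\end{proof}

Let $G_v$ be virtually free and let $A\subset\Lambda_v$ be a cut. Let $E$ consist of one end of each line of $\delta A$. Then
\begin{equation}\label{eq:sep}
E \text{ separates } A\setminus E \text{ from } \Lambda_v\setminus(A\cup E) \text{ in } Z .
\end{equation}
To see this, add each branch $B_x$ to the side of the cut that contains $x\setminus E$. The result is a pair of compact sets that cover $Z$ and meet in $E$.

In the rest of this section, an \emph{embedding} is a continuous injection $Z\to Z$.

\begin{lemma}\label{lem:adm}
Let $G_v$ be virtually free, and let $F$ be an embedding with $F(\Lambda_v)\subset\Lambda_v$. Then $f=F|_{\Lambda_v}$ is admissible.
\end{lemma}

\begin{proof}
Only (b) needs proof. Let $A$ be a cut and let $x=\{x^+,x^-\}\in\delta(f^{-1}A)$, with $f(x^+)\in A$. The continuum $F(B_x)$ meets both $A$ and $\Lambda_v\setminus A$. By \eqref{eq:sep} it contains both ends of some line of $\delta A$, since otherwise $E$ could be chosen disjoint from it. These continua are disjoint for distinct $x$, so $w(f^{-1}A)\le w(A)$.

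Suppose that equality holds. Then $F(B_x)$ contains exactly one line $z=\{z^+,z^-\}$ of $\delta A$, with $z^+\in A$, and misses the others. We claim that $z^+=f(x^+)$.

If not, then $y=F^{-1}(z^+)$ lies in $B_x\setminus x$. Applying \eqref{eq:sep} with $E\subset A$, we see that $y$ separates $x^+$ from $x^-$ in $B_x$. Write $B_x\setminus\{y\}=O^+\sqcup O^-$, with $O^\pm\ni x^\pm$ relatively open. Then $O^+\setminus\{x^+\}$ is open and closed in $Z\setminus\{y,x^+\}$. Let $v'\ne v$ be a rigid vertex adjacent to $x$. The set $\Lambda_{v'}\subset B_x$ is perfect and contains $x$, so it meets both $O^+\setminus\{x^+\}$ and $O^-$. This contradicts (J2) and proves the claim.

In the same way $z^-=f(x^-)$, so $f(x)=z$.
\end{proof}

We also note that, for every embedding $F$,
\begin{equation}\label{eq:lines}
F(\Lambda_v)=\Lambda_{v'}\quad\Longrightarrow\quad F(\LL_v)\subset\LL_{v'} .
\end{equation}
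Indeed, for $x\in\LL_v$, a component of $B_x\setminus x$ is mapped to a connected subset of $Z\setminus\Lambda_{v'}$, hence into a single branch $B_z$ at $v'$. The closure of that component contains $x$, so $F(x)\subset B_z\cap\Lambda_{v'}=z$.

\begin{proposition}\label{prop:vertex}
Let $G_v$ be virtually free or virtually a closed surface group, and let $F$ be an embedding with $F(\Lambda_v)\subset\Lambda_v$. Then $F(\Lambda_v)=\Lambda_v$ and $F(\LL_v)=\LL_v$. Moreover, there are $j\ge1$ and $g\in G_v$ such that every line of $\LL_v$ is periodic under $gF^j$.
\end{proposition}

\begin{proof}
In the first case, let $\HH$ consist of the restrictions to $\Lambda_v$ of all embeddings that map $\Lambda_v$ into itself. By Lemmas~\ref{lem:rigid} and~\ref{lem:adm}, Theorem~\ref{thm:cantor} gives $F(\Lambda_v)=\Lambda_v$. In the second case this equality holds because $\Lambda_v$ is a circle. Now apply \eqref{eq:lines}, followed by Corollary~\ref{cor:lines} or Proposition~\ref{prop:circle}.
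\end{proof}

\begin{thmA}
Suppose that the JSJ decomposition of $G$ has no hanging Fuchsian vertex, and that each rigid vertex group is virtually free or virtually a closed surface group. Then $\partial G$ is topologically co-Hopf. In particular, $G$ is quasi-isometrically co-Hopf.
\end{thmA}

\begin{proof}
Let $F$ be an embedding and $v$ a rigid vertex. If a pair of points separated $F(\Lambda_v)$, its preimage would separate $\Lambda_v$. So by (J2) there is a unique rigid vertex $F_*v$ with $F(\Lambda_v)\subset\Lambda_{F_*v}$.

Call $v$ \emph{recurrent} if for every embedding $F$ there is an embedding $F'$ with $(F'F)_*v=v$. The relations $v\preceq F_*v$ define a preorder on the rigid vertices, in which vertices of the same $G$-orbit are equivalent. There are finitely many orbits, so there is a maximal vertex, and such a vertex is recurrent.

Let $v$ be recurrent, and take $F,F'$ as in the definition. By Proposition~\ref{prop:vertex}, $F'F$ maps $\Lambda_v$ onto itself and permutes $\LL_v$. Since $F'$ maps $\Lambda_{F_*v}$ injectively into $\Lambda_v$, this and \eqref{eq:lines} give
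\begin{equation}\label{eq:onto}
F(\Lambda_v)=\Lambda_{F_*v},\qquad F(\LL_v)=\LL_{F_*v}.
\end{equation}

Fix $x\in\LL_v$ and let $\mathcal V(x)$ be the finite set of rigid vertices adjacent to $x$. By the last part of Proposition~\ref{prop:vertex}, we can choose $F'$ so that $H=F'F$ also preserves $x$. By (J1) we then have maps
\begin{equation}\label{eq:star}
\mathcal V(x)\xrightarrow{\ F_*\ }\mathcal V(Fx)\xrightarrow{\ F'_*\ }\mathcal V(x).
\end{equation}
Let $v'\in\mathcal V(x)$. For some $n\ge1$, the vertex $v''=H^n_*v'$ is fixed by $H^n_*$. By Proposition~\ref{prop:vertex},
\[
H^n(\Lambda_{v'})\subset\Lambda_{v''}=H^n(\Lambda_{v''}).
\]
As $H^n$ is injective, $v'=v''$. Thus every $v'\in\mathcal V(x)$ is periodic under $H_*$.

This has two consequences. First, $H^n$ is of the form $F''F$, and $F$ was arbitrary, so $v'$ is recurrent. Since the tree is connected, all rigid vertices are recurrent. By \eqref{eq:onto}, $F_*$ is then injective for every embedding $F$. Second, the maps \eqref{eq:star} are now injections of finite sets in both directions, so they are bijections.

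Together with \eqref{eq:onto}, this shows that the image of $F_*$ contains every rigid vertex at distance two from one of its members. So $F_*$ is onto, and the compact set $F(Z)$ contains every $\Lambda_v$. By (J2), $F(Z)=Z$.
\end{proof}

\section{Coarse embeddings}\label{sec:coarse}

A coarse embedding need not induce a map of boundaries. When the boundary of the target has enough finite separating sets, however, no distortion can occur.

\begin{proposition}\label{prop:undistorted}
Let $G$ and $H$ be one-ended hyperbolic groups, and suppose that any two points of $Z=\partial G$ are separated by a finite set. Then every coarse embedding $\phi:H\to G$ is a quasi-isometric embedding.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be Cayley graphs of $G$ and $H$, and let $L$ be a Lipschitz constant for $\phi$. It suffices to show that $\phi(H)$ is quasiconvex, because a coarse inverse of $\phi$ is then coarsely Lipschitz.

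Suppose not. Then there are left translates $\phi_n$ of $\phi$ and vertices $y_n,y_n'$ of $Y$ such that $d(1,\phi_n(H))\to\infty$, while a geodesic from $x_n=\phi_n(y_n)$ to $x_n'=\phi_n(y_n')$ passes through $1$. We may assume that $x_n\to\xi$ and $x_n'\to\xi'$, with $\xi\neq\xi'$. Choose a finite set $S$ and a partition $Z\setminus S=U\sqcup U'$ into open sets with $\xi\in U$ and $\xi'\in U'$. Let $\Sigma$ be a union of geodesic rays from $1$, one to each point of $S$. The distances from $x_n$ and $x_n'$ to $\Sigma$ tend to infinity.

\medskip
\noindent{\bf Step 1. A neighborhood of $\Sigma$ separates $x_n$ from $x_n'$.---}
For $x\in G$ put $d_x(\alpha,\beta)=d(x^{-1}\alpha,x^{-1}\beta)$, a metric on $Z$. Choose $\varepsilon>0$ so that an $\varepsilon$-ball for $d_x$ and an $\varepsilon$-ball for $d_{x'}$ never cover $Z$ when $x'$ is equal or adjacent to $x$. The continuum $Z$ is locally connected and has no cut point. So, by compactness, there is $\eta>0$ such that the complement of any $\varepsilon$-ball lies in one component of the complement of the concentric $\eta$-ball.

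There is $R$ such that $S$ has $d_x$-diameter less than $\eta$ whenever $d(x,\Sigma)>R$. For such $x$, exactly one of $U,U'$ contains the complement of an $\varepsilon$-ball for $d_x$. Call it the color of $x$. Adjacent colored vertices have the same color. The $d_{x_n}$-diameter of $Z\setminus U$ tends to $0$, so $x_n$ has color $U$ for large $n$. Similarly $x_n'$ has color $U'$.

Thus the neighborhood $N_R(\Sigma)$ separates $x_n$ from $x_n'$. It follows that $E_n=\phi_n^{-1}(N_{R+L}(\Sigma))$ separates $y_n$ from $y_n'$ in $Y$.

\medskip
\noindent{\bf Step 2. A segment or ray separates $y_n$ from $y_n'$.---}
We use the coarse connectedness of minimal cut sets \cite{BB,Timar}, and recall the argument. Let $Y_1$ be the component of $y_n$ in $Y\setminus E_n$, and let $Y_2$ be the component of $y_n'$ in $Y\setminus Y_1$. Both $Y_2$ and its complement are connected. Let $\Pi$ be the set of edges between them, and let $E_n'\subset E_n$ be the set of endpoints of these edges in $Y_2$.

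Suppose that $\Pi$ is divided into two non-empty parts, and that no relator loop of a fixed finite presentation meets both. Then each part is crossed an even number of times by every loop. But some loop crosses each part exactly once. Hence $E_n'$ is $\rho$-connected, where $\rho$ bounds the lengths of the relators. It separates $y_n$ from $y_n'$.

The set $\phi_n(E_n')$ is $L\rho$-connected and lies in $N_{R+L}(\Sigma)$, and its distance from $1$ tends to infinity. The rays of $\Sigma$ diverge. So for large $n$ this set is at uniformly bounded Hausdorff distance from an interval of a single ray. A coarse inverse of $\phi_n$ is coarsely Lipschitz on this interval, and it is a quasi-geodesic because $\phi_n$ is Lipschitz. Hence there is $D$, independent of $n$, such that $E_n'$ is within Hausdorff distance $D$ of a geodesic segment or ray $\sigma_n\subset Y$. The distances from $y_n$ and $y_n'$ to $\sigma_n$ tend to infinity.

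\medskip
\noindent{\bf Step 3. The contradiction.---}
Let $\Omega_n$ be $\partial H$ with the endpoint of $\sigma_n$ removed, if there is one. It is connected. The vertices sufficiently close to a point of $\Omega_n$ all lie in one component of $Y\setminus N_D(\sigma_n)$, since the geodesics between them stay close to that point. This component is locally constant on $\Omega_n$, hence constant.

Take a bi-infinite geodesic through $y_n$. For large $n$, its two halves cannot both come close to the quasiconvex set $\sigma_n$. So one of them avoids $N_D(\sigma_n)$ and ends in $\Omega_n$. The same is true for $y_n'$. Thus $y_n$ and $y_n'$ lie in the same component of $Y\setminus N_D(\sigma_n)$, which contradicts Step 2.
\end{proof}

\begin{thmB}
Suppose that the JSJ decomposition of $G$ has no hanging Fuchsian vertex, and that each rigid vertex group is virtually free. Then $G$ is coarsely co-Hopf. If $H$ is finitely generated and each of $G$ and $H$ coarsely embeds in the other, then $H$ is abstractly commensurable to $G$.
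\end{thmB}

\begin{proof}
We check that distinct points $p,q\in Z$ are separated by a finite set. By (J2) we may assume that they lie in some $\Lambda_v$. If $\{p,q\}$ is not a line, apply \eqref{eq:sep} to a cut that splits $\{p,q\}$, choosing $E$ to avoid $p$ and $q$.

Suppose that $x=\{p,q\}$ is a line. For each $v\in\mathcal V(x)$, choose a cut $A_v\subset\Lambda_v$ that splits $x$, and a set $E_v$ consisting of one end of each line of $\delta A_v\setminus\{x\}$. As in \eqref{eq:sep}, $E_v$ separates $p$ from $q$ in the closure of the component of $Z\setminus x$ that corresponds to $v$. These finitely many closures cover $Z$ and meet only in $x$. So $\bigcup_vE_v$ separates $p$ from $q$ in $Z$.

By Proposition~\ref{prop:undistorted}, every coarse self-embedding of $G$ is a quasi-isometric embedding. By Theorem~\ref{thm:A}, it has coarsely dense image.

Given coarse embeddings $G\to H\to G$, the composition has coarsely dense image. Hence so does the second map, which is therefore a quasi-isometry. Shepherd and Woodhouse \cite{ShW} prove the following: if a one-ended group is hyperbolic relative to virtually abelian subgroups, and its JSJ vertex groups are virtually free and not quadratically hanging, then every group quasi-isometric to it is abstractly commensurable to it. This applies to $G$.
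\end{proof}

\section{Bowditch boundaries and Schottky sets}\label{sec:rel}

Let $V$ be a hyperbolic group that is hyperbolic relative to two-ended subgroups $\PP$. The limit sets of these subgroups and their conjugates form a line pattern $\LL$. The Bowditch boundary is the quotient of $C=\partial V$ obtained by collapsing each line to a point \cite{Tran}. Let $\pi:C\to\partial(V,\PP)$ be the quotient map.

\begin{thmC}
Let $V$ be a non-elementary virtually free group, hyperbolic relative to a collection $\PP$ of two-ended subgroups. If $\partial(V,\PP)$ is connected and has no cut point and no cut pair, then it is topologically co-Hopf.
\end{thmC}

\begin{proof}
The pattern $\LL$ is rigid. Indeed, a partition violating Definition~\ref{def:rigid} would disconnect the complement of $\pi(\{s,s'\})$.

We first make an observation. If a punctured neighborhood of $p\in C$ is partitioned into two open sets joined by no line, then one of them contains a punctured neighborhood of $p$. To see this, apply Lemma~\ref{lem:annulus}, with $m=2$, to all segments far enough along a ray to $p$. Consecutive sets $C(\tau')$ overlap, and their union is a punctured neighborhood of $p$.

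Let $F$ be a continuous injection of $\partial(V,\PP)$ into itself. We lift it to $C$. Put $\Phi(p)=\pi^{-1}(F\pi(p))$, which is a point or a line. As $q\to p$, the sets $\Phi(q)$ accumulate only on $\Phi(p)$. If $\Phi(p)$ is a point, call it $h(p)$.

If $\Phi(p)$ is a line, choose disjoint clopen neighborhoods $O^+,O^-$ of its ends that are joined by no other line. For $q\ne p$ close to $p$ we have $\Phi(q)\ne\Phi(p)$, so $\Phi(q)$ lies in $O^+$ or in $O^-$. This partitions a punctured neighborhood of $p$ into two open sets. No line joins them, because $\Phi$ takes the same value at both ends of a line. By the observation, $\Phi(q)$ converges to one end of $\Phi(p)$ as $q\to p$, $q\neq p$. Call this end $h(p)$.

The map $h$ is continuous and $\pi h=F\pi$. Any such lift satisfies (a), since $F$ is injective. If $x\in\delta(h^{-1}A)$, then the ends of $x$ have distinct images in one fiber of $\pi$, so $h(x)$ is a line of $\delta A$. Distinct lines have distinct images, and (b) follows.

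The continuous lifts of all such $F$ thus form a semigroup of admissible maps that contains the action of $V$. By Theorem~\ref{thm:cantor}, $h$ is onto. Hence so is $F$.
\end{proof}

A \emph{topological Schottky set} \cite{HPW} is the complement $S\subset S^2$ of a non-empty null family of disjoint Jordan domains $D_i$, such that two of the closures share at most one point and no three have a point in common. Its \emph{incidence graph} has a vertex for each $D_i$, and an edge for each pair of discs whose closures meet. We use the following results of \cite{HPW}.

\begin{itemize}
\item[(S1)] The set $S$ is connected, with no cut point and no cut pair. Its non-separating circles are exactly the $\partial D_i$ \cite[Section 5]{HPW}.
\item[(S2)] If $S=\partial(G,\PP)$, then $S$ has empty interior, $G$ acts on the incidence graph, and this graph has one, two or infinitely many components \cite[Sections 5 and 6, Theorem A]{HPW}.
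\item[(S3)] If there is one component, then $G$ is virtually a free product of a free group and finite index subgroups of groups in $\PP$ \cite[Theorem B]{HPW}.
\end{itemize}

\begin{thmD}
Let $S=\partial(G,\PP)$ be a topological Schottky set, with all groups in $\PP$ two-ended. If the incidence graph of $S$ has finitely many components, then $S$ is topologically co-Hopf. If moreover $G$ is a geometrically finite Kleinian group with limit set $S$ and the complementary discs are round, then every continuous injection $S\to S$ is the restriction of a conformal or anticonformal automorphism of the sphere.
\end{thmD}

\begin{proof}
If the graph is connected, then $G$ is virtually free by (S3), and Theorem~\ref{thm:C} applies by (S1). By (S2), the remaining case is that of two components.

Let $F:S\to S$ be a continuous injection. By (S1), one side $H_i$ of the Jordan curve $F(\partial D_i)$ is a component of $S^2\setminus F(S)$. The $H_i$ are distinct and form a null family. Extending $F$ by homeomorphisms $\overline{D_i}\to\overline{H_i}$ gives a continuous injection of $S^2$, which must be onto. So the $H_i$ are all the components of $S^2\setminus F(S)$.

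Each $D_j$ therefore lies in a unique $H_{\varphi(j)}$. The map $\varphi$ is onto, because $S$ has empty interior. It sends adjacent vertices of the incidence graph to adjacent or equal vertices.

The stabilizer of each component of the graph has index at most $2$ in $G$, so it acts minimally on $S$. Hence the closure of the union of the discs of either component contains $S$. If $F$ is not onto, then some open set $H_i$ meets $S$. It then meets, and so contains, a disc from each component. Thus the image of $\varphi$ spans a connected subgraph. This is impossible, since $\varphi$ is onto and the graph is disconnected.

For the last assertion, note that $S$ contains no Sierpi\'nski carpet. Otherwise $S$ would embed in a proper subcarpet, by the universality of the carpet for nowhere dense planar compacta \cite{Sier}. Ha\"issinsky and Luo \cite[Section 1.3]{HL} prove that every self-homeomorphism of a carpet-free, round Schottky limit set of a geometrically finite group is the restriction of a conformal or anticonformal automorphism. This applies to $F$.
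\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} E. Babson and I. Benjamini, \emph{Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. {\bf 127} (1999), 589--597.

\bibitem{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. {\bf 4} (1991), 469--481.

\bibitem{Bow} B. H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. {\bf 180} (1998), 145--186.

\bibitem{CM} C. H. Cashen and N. Macura, \emph{Line patterns in free groups}, Geom. Topol. {\bf 15} (2011), 1419--1475.

\bibitem{CMan} C. H. Cashen and J. F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. {\bf 18} (2015), 444--455.

\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{FH} H. Freudenthal and W. Hurewicz, \emph{Dehnungen, Verk\"urzungen, Isometrien}, Fund. Math. {\bf 26} (1936), 120--122.

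\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips and M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. {\bf 350} (1998), 321--329.

\bibitem{HL} P. Ha\"issinsky and Y. Luo, \emph{Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups}, arXiv:2608.12287.

\bibitem{HPW} P. Ha\"issinsky, L. Paoluzzi and G. S. Walsh, \emph{On groups with Schottky set boundary}, arXiv:2309.08735.

\bibitem{KL} I. Kapovich and A. Lukyanenko, \emph{Quasi-isometric co-Hopficity of non-uniform lattices in rank-one semi-simple Lie groups}, Conform. Geom. Dyn. {\bf 16} (2012), 269--282.

\bibitem{Mer} S. Merenkov, \emph{A Sierpi\'nski carpet with the co-Hopfian property}, Invent. Math. {\bf 180} (2010), 361--388.

\bibitem{Otal} J.-P. Otal, \emph{Certaines relations d'\'equivalence sur l'ensemble des bouts d'un groupe libre}, J. London Math. Soc. (2) {\bf 46} (1992), 123--139.

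\bibitem{PS} P. Papasoglu and E. Swenson, \emph{From continua to $\mathbb R$-trees}, Algebr. Geom. Topol. {\bf 6} (2006), 1759--1784.

\bibitem{Sela} Z. Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups II}, Geom. Funct. Anal. {\bf 7} (1997), 561--593.

\bibitem{ShW} S. Shepherd and D. J. Woodhouse, \emph{Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups}, J. Reine Angew. Math. {\bf 782} (2022), 121--173.

\bibitem{Sier} W. Sierpi\'nski, \emph{Sur une courbe cantorienne qui contient une image biunivoque et continue de toute courbe donn\'ee}, C. R. Acad. Sci. Paris {\bf 162} (1916), 629--632.

\bibitem{SW} E. Stark and D. J. Woodhouse, \emph{Hyperbolic groups that are not commensurably coHopfian}, Int. Math. Res. Not. (2021); arXiv:1812.07799.

\bibitem{Swarup} G. A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. {\bf 2} (1996), 98--100.

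\bibitem{Timar} \'A. Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. {\bf 16} (2007), 159--166.

\bibitem{Tran} H. C. Tran, \emph{Relations between various boundaries of relatively hyperbolic groups}, Internat. J. Algebra Comput. {\bf 23} (2013), 1551--1572.

\end{thebibliography}
\end{document}
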